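\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Sharp asymptotics for nucleation and growth\\ in $d$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relaxation time of the $d$--dimensional nucleation and growth model of Cerf and Manzo, which for $d\ge3$ was known only on the exponential scale. We compute it up to a factor $1+o(1)$, in every dimension $d\ge2$, for an open set of activation energies containing those of the Ising model in a small field. For all activation energies outside finitely many hyperplanes, we compute it up to a constant factor.
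\end{abstract}

\section{Introduction}

A metastable ferromagnet reaches its stable phase through the birth, the growth and the coalescence of droplets. Dehghanpour and Schonmann \cite{DS1} isolated this mechanism in an irreversible growth model, building on the study of a single droplet by Kesten and Schonmann \cite{KS}, and they carried it over to the planar Ising model \cite{DS2}. Cerf and Manzo \cite{CM1} introduced the version with one activation energy per dimension, which is our subject. They proved that its relaxation time is $\exp(\beta\kappa_d+o(\beta))$, and they treated the Ising model in \cite{CM2}. In the plane, Bollob\'as, Griffiths, Morris, Rolla and Smith \cite{BGMRS} went much further. They found the relaxation time up to a factor $1+o(1)$ when it is governed by bootstrap percolation or by the initial growth of the droplets, and up to a constant factor in the remaining regime, where the droplets meet at their terminal speed. Higher dimensions appear among their open problems. To our knowledge, the exponent $\kappa_d$ is still the best result for $d\ge3$.

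We obtain the sharp asymptotics in the terminal speed regime in all dimensions. This is new even for $d=2$. We also obtain the order of magnitude for generic parameters, which is new for $d\geq3$.

The answer can be guessed as follows. A site with $d-n$ occupied neighbours becomes occupied at a rate $a_n\approx\exp(-\beta\Gamma_n)$, which is the nucleation rate of an $n$--dimensional model. Let $T_n$ be the relaxation time of this model. A large $n$--dimensional droplet is a cube whose faces gain one layer in time $T_{n-1}$. At time $t$ the droplets have side at most $\ell=2t/T_{n-1}$, and their density at this scale is $p=a_nt\ell^n$. Two droplets which touch fill their bounding box at the much larger speed $1/T_{n-2}$. The droplets therefore perform a bootstrap percolation, whose critical clusters have density $\exp(-n\lambda_np^{-1/(n-1)})$ for some constant $\lambda_n$. Such a cluster reaches the origin in time if it lies within distance $\ell\,T_{n-1}/T_{n-2}$. Thus $T_n$ should be the time at which
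$$\lambda_n\,p^{-1/(n-1)}=\ln\big(T_{n-1}/T_{n-2}\big).$$

The delicate point is the speed of a face, because a layer does not wait for the completion of the previous one. In an exponential volume one expects towers of height $\beta/\ln\beta$, which give a head start to the upper layers. We compare the face with a floor rising at constant speed, and we show that the towers amount to $o(\beta)$ defects in a bootstrap percolation. We then prove a version of Holroyd's estimate \cite{H,BBDM} which tolerates these defects. The projections and the sandwich boundary conditions that we use come from \cite{CC,CM1}, and the comparison with dilated boxes comes from \cite{DS2,CM1,BGMRS}.

\section{Main result}

Let $d\ge2$. Initially all the sites of $\Z^d$ are vacant. A vacant site with $k$ occupied nearest neighbours becomes occupied at rate $c(k)$, and it then stays occupied. The relaxation time $\tau$ is the time at which the origin becomes occupied. All limits are taken as $\beta\to\infty$.

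\head{Hypothesis on the rates.} The rates $c(0)\le\dots\le c(2d)$ depend on $\beta$. Writing $a_n=c(d-n)$ for $0\le n\le d$, we assume that
$$a_n=e^{-\beta\Gamma_n+o(\beta)},\qquad c(2d)=e^{o(\beta)},\qquad 0=\Gamma_0<\Gamma_1<\dots<\Gamma_d .$$
This is the hypothesis of \cite{CM1}, with strict inequalities. As there, we set $\kappa_0=L_0=0$ and
$$\kappa_n=\max\Big(\Gamma_{n-1},\frac{\Gamma_n+n\kappa_{n-1}}{n+1}\Big),\qquad L_n=\frac{\Gamma_n-\kappa_n}{n}.$$
Note that $\kappa_{n-1}<\kappa_n<\Gamma_n$. We call the level $n$ \emph{coalescent} if the second term of the maximum is the larger, \emph{growth--limited} if the first is the larger, and \emph{critical} if they are equal. Level $1$ is coalescent. The definitions give
\begin{align}
L_n&=\kappa_n-\kappa_{n-1}>(n-1)L_{n-1}&&\text{if $n$ is coalescent},\label{co}\\
L_n&<\Gamma_{n-1}-\kappa_{n-1}&&\text{if $n$ is growth--limited}.\label{gl}
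\end{align}
The \emph{coalescent case} is the one where all the levels are coalescent, that is,
$$(n+1)\Gamma_{n-1}<\Gamma_1+\dots+\Gamma_n\qquad(2\le n\le d).$$
It contains the energies of the Ising model in a small field \cite{CM2}, since the ratios $\Gamma_n/\Gamma_{n-1}$ diverge as the field vanishes.

For $y>0$, let $g(y)>0$ be the unique solution of
\begin{equation}\label{defg}
\int_0^1y(1-r)\exp\big(g(y)\,r-y(r-r^2/2)\big)\,dr=1,
\end{equation}
and for $n\ge2$ let $\lambda_n=\int_0^\infty g(x^{n-1})\,dx$. We set $T_0=1/a_0$, $T_1=(2a_0a_1)^{-1/2}$ and, for $n\ge2$,
\begin{equation}\label{defT}
T_n=\begin{cases}
\displaystyle\Big[\frac{T_{n-1}^{\,n}}{2^na_n}\Big(\frac{\lambda_n}{\beta(\kappa_{n-1}-\kappa_{n-2})}\Big)^{n-1}\Big]^{\frac1{n+1}}&\text{if $n$ is coalescent},\\[8pt]
\beta/a_1&\text{if $n=2$ is growth--limited},\\[2pt]
\beta^{2-n}/a_{n-1}&\text{if $n\ge3$ is growth--limited}.
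\end{cases}
\end{equation}
Thus $T_n=e^{\beta\kappa_n+o(\beta)}$.

\begin{theorem}[Sharp asymptotics]\label{sharp}
In the coalescent case, $\tau/T_d$ converges to $1$ in probability, and
$$T_d=\bigg[\frac{2^{-d(d+1)/2}}{c(0)c(1)\cdots c(d)}\prod_{n=2}^d\Big(\frac{\lambda_n}{\beta L_{n-1}}\Big)^{n-1}\bigg]^{\frac1{d+1}}.$$
\end{theorem}

\begin{theorem}[Order of magnitude]\label{order}
If no level is critical, there is a constant $K$ such that $\P(T_d/K\le\tau\le KT_d)\to1$.
\end{theorem}

When $a_n=e^{-\beta\Gamma_n}$, theorem~\ref{sharp} says that $\tau$ is equivalent to an explicit multiple of $\beta^{-d(d-1)/(2d+2)}e^{\beta\kappa_d}$. For the same rates and $d=3$, theorem~\ref{order} says that $\tau e^{-\beta\kappa_3}$ is of order $\beta^{-3/4}$ in the coalescent case, $\beta^{1/4}$ if only level $2$ is growth--limited, and $\beta^{-1}$ if level $3$ is growth--limited. For the planar rates $1/n$, $k/n$, $1$ of \cite{BGMRS}, with $k=n^{\gamma+o(1)}$ and $1/2<\gamma<1$, we get
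$$\tau=(1+o(1))\Big(\frac{\lambda_2\,n^2}{4k\ln(n/k)}\Big)^{1/3},$$
which identifies the constant in their theorem 1.1(c) in this range. We do not determine the constant when some level is growth--limited. Nor do we treat critical levels or ties among the $\Gamma_n$; for these parameters we add nothing to \cite{CM1,BGMRS}.

\head{Terminology.} A quantity is \emph{exponential} if it is at most $e^{C\beta}$. A probability is SES (super--exponentially small) if it is $o(e^{-C\beta})$ for every $C$. Our SES bounds are uniform in the location and the starting time, so they can be used for exponentially many of these at once. The letter $C$ denotes constants independent of $\beta$, which may change from line to line. Distances and diameters refer to the supremum norm. Boxes are closed and parallel to the axes, and a box is identified with the sites it contains when appropriate. We omit integer parts.

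\medskip
The proofs go by induction on the dimension. The next statements concern any model of dimension $n$ which satisfies the hypothesis and has no critical level. The first one contains the upper bounds of theorems~\ref{sharp} and~\ref{order}.

\begin{theorem}[Exponential volume]\label{fill}
Let $n\ge2$ and $L>L_n$. There is $K$ such that, up to a SES event, the process in a cube of side $e^{\beta L}$ has filled the cube at time $KT_n$. In the coalescent case, if $L\ge L_n+L_{n-1}$, any $K>1$ will do.
\end{theorem}

The lower bounds are harder. For a growth--limited level, they rest on the following estimate.

\begin{proposition}\label{ini}
Suppose that level $n$ is growth--limited. Let $\eps>0$ and let $\Lambda$ be a box of exponential size. There is $\alpha>0$ such that, with probability at least $1-e^{-\beta}$, all the clusters of the process in $\Lambda$ have diameter at most $e^{\eps\beta}$ at time $\alpha T_n$.
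\end{proposition}

The heart of the induction is a bound on the speed of a face. For a box $\Lambda\subset\Z^{n-1}$, the \emph{floor process} of height $h$ over $\Lambda$ is the process in $\Lambda\times\{1,\dots,h\}$ with $c(0)$ replaced by $0$, with $\Lambda\times\{0\}$ occupied, and with the other outside sites vacant.

\begin{theorem}[Speed of growth]\label{speed}
Let $n\ge1$ and let $\Lambda\subset\Z^{n-1}$ be a box of exponential size. There are a constant $K$ and an integer $h=h(\beta)\le\beta^3$ such that, up to a SES event, the floor process of height $h$ over $\Lambda$ does not reach its top layer before time $hT_{n-1}/K$. In the coalescent case, any $K>1$ will do.
\end{theorem}

\section{Graphical construction}

Each site carries an independent Poisson process of marks $(t,U)\in\R_+^2$ of intensity one. A mark with $U\le c(k)$ is a \emph{$k$--mark}. A vacant site with $k$ occupied neighbours becomes occupied when it receives a $k$--mark, and we speak of a nucleation if $k=0$. This couples all the volumes and all the initial and boundary conditions monotonically. When we need a Poisson process in the continuum, we move each mark to a uniform point of the unit cube centred at its site.

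\head{Finite propagation.} The expected number of self--avoiding paths of length $r$ ending at a given site, and carrying $2n$--marks in chronological order during a time $t$, is at most $(2n\,c(2n)\,t)^r/r!$. So, up to a SES event, the evolution of a site during a time $t$ depends only on the sites within distance $\beta^2+Cc(2n)t$.

\head{Faces.} If every site of a $j$--dimensional box has $n-j$ occupied neighbours outside the box, the process in the box dominates the $j$--dimensional model with rates $c(k+n-j)$. This model has the same $a_0,\dots,a_j$.

\head{Level sets.} Consider the floor process of height $h\le\beta^3$ over $\Lambda\subset\Z^m$. Let $E_k(t)$ be the set of $y\in\Lambda$ such that $(y,i)$ is occupied at time $t$ for some $i\ge k$. Suppose that $y\notin E_k$ has $j$ neighbours in $E_k$. Then $(y,k)$ has at most $j+1$ occupied neighbours, and the sites above it have at most $j$. So $y$ can join $E_k$ only through a $(j+1)$--mark at $(y,k)$ or a $j$--mark above it. If $j=0$, it needs a $1$--mark at $(y,k)$ and it must belong to $E_{k-1}$. Hence $E_k$ is dominated by the $m$--dimensional model with rates
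$$\widehat c(0)=c(1),\qquad\widehat c(j)=c(j+1)+hc(j)\quad(j\ge1),$$
in which we keep only the nucleations taking place in $E_{k-1}$. Since the $\Gamma_j$ are distinct, this model satisfies the hypothesis, and its $a_j$ and $T_j$ are equivalent to the original ones.

\head{Quoted results.} We use two theorems of Cerf and Manzo \cite[theorems 2 and 3 of the arXiv version]{CM1}. For the $n$--dimensional process in a cube of side $e^{\beta L}$, $L>0$, the following hold at time $e^{\beta\kappa}$, up to SES events.
\begin{itemize}
\item[(A)] If $\kappa>\max(\Gamma_n-nL,\kappa_n)$, the cube is full.
\item[(B)] If $\kappa<\kappa_n$, no cluster has diameter larger than $e^{\beta L_n}$.
\end{itemize}
Let $\eps>0$. Up to a SES event, a $j$--dimensional box of exponential size, with all sides at least $r\ge1$, is full at time
\begin{equation}\label{crude}
e^{\eps\beta}\big(r^{-j}e^{\beta\Gamma_j}+e^{\beta\kappa_j}\big).
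\end{equation}
This follows from (A), applied to finitely many values of $L$. If $r\le e^{\eps'\beta}$ with $\eps'$ small, it suffices to wait for a $0$--mark at each site.

We also need the classical estimate on increasing chains \cite{S,DZ}. Order the plane by $(y,s)\preceq(y',s')$ if $|y'-y|\le V(s'-s)$. The points lying between two given ones at time distance $t$ form a parallelogram of area $S\le Vt^2/2$, with equality if the two points have the same position.
\begin{itemize}
\item[(C)] For a Poisson process of intensity $a$, the longest chain in the parallelogram has between $(2-\eps)\sqrt{aS}$ and $(2+\eps)\sqrt{aS}$ points, except with probability at most $C\exp(-\sqrt{aS}/C)$, where $C=C(\eps)$.
\end{itemize}
The same holds if the $k$--th point of the chain must be taken from the $k$--th of a sequence of independent Poisson processes. Indeed, at a place where the longest chain arriving from the past has $k-1$ points, only the $k$--th process matters. This choice is predictable, so the points that matter form a single Poisson process. This is the usual link between chains and polynuclear growth \cite{PS}.

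\section{Bootstrap}

Let $\mathcal A$ be a finite family of boxes in $\R^m$. As long as two of them intersect, replace them by the smallest box containing both. The result is the \emph{closure} $\langle\mathcal A\rangle$, which we identify with its union. It is the smallest family of disjoint boxes such that every box of $\mathcal A$ lies in one of them, so it is monotone in $\mathcal A$. The boxes of $\mathcal A$ merged into a box $Q$ are its \emph{generators}. On each axis, the projection of $Q$ is the union of the projections of its generators.

We write $Q^{+r}$ for the dilation of $Q$ by the distance $r$, and $Q^{-r}$ for its erosion. We have $\langle\langle\mathcal A\rangle^{+r}\rangle=\langle\mathcal A^{+r}\rangle$. Diameters at most add in a merger. So if $Q$ has diameter at least $w$ and its generators have diameter at most $w$, some box formed on the way to $Q$ has diameter in $[w,2w]$. The same goes for the number of generators. This is the argument of Aizenman and Lebowitz \cite{AL}.

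\subsection{Covering a line}

Consider a Poisson process of intervals with centre $x\in\R$ and length $u\in(0,1]$, of intensity $y\,dx\,du$. Let $P_y(l)$ be the probability that it covers $[0,l]$.

\begin{lemma}\label{cover}
We have $e^{-g(y)(l+1)}\le P_y(l)\le e^{-g(y)l}$. The function $g$ is smooth, non--increasing and convex, and $\lambda_n<\infty$.
\end{lemma}

\begin{proof}
Set $r_0=0$. Let $r_{j+1}$ be the smallest right endpoint larger than $r_j$ of an interval containing $r_j$, the sequence being killed if there is none. The intervals which contain $r_j$ and end at $r_j+r$ have intensity $y(1-r)\,dr$, and only intervals ending at or before $r_j$ have been examined. So $(r_j)$ is a killed random walk with step density
$$f(r)=y(1-r)e^{-y\psi(r)},\qquad\psi(r)=r-r^2/2,\qquad0\le r\le1,$$
and $[0,l]$ is covered exactly when the walk reaches $l$. By \eqref{defg}, $e^{gr}f(r)$ is the density of a random variable $X$. If the steps are given the law of $X$, then $P_y(l)=\E e^{-gr^*}$, where $r^*\in[l,l+1]$ is the first position beyond $l$. This proves the two bounds, hence the monotonicity of $g$. Smoothness follows from the implicit function theorem. From $1\ge e^{g/2}\int_{1/2}^1f$ and $e^{-y/2}\ge g\int_0^1rf(r)\,dr$, we get $g(y)\le C+2\ln(1/y)$ for $y\le1$ and $g(y)\le Cye^{-y/2}$ for $y\ge1$. Thus $\lambda_n<\infty$.

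Let $\gamma=-g'(y)\ge0$ and $Z=y(\psi(X)+\gamma X)$. Differentiating \eqref{defg} twice gives
$$\E Z=1,\qquad y^2g''(y)\,\E X=1-\operatorname{Var}Z .$$
At the point $z=y(\psi(r)+\gamma r)$, the ratio of the density $f_Z(z)$ of $Z$ to $e^{-z}$ equals
$$\frac{1-r}{1-r+\gamma}\,e^{(g+y\gamma)r},$$
which is log--concave in $r$. So the set where $f_Z(z)>e^{-z}$ is a bounded interval, with endpoints $z_1,z_2$, and
$$\int_0^\infty(z-z_1)(z-z_2)\big(f_Z(z)-e^{-z}\big)\,dz\le0 .$$
The two densities have the same mass and the same mean. Hence $\E Z^2\le2$ and $g''\ge0$.
\end{proof}

\subsection{Bootstrap with defects}\label{defects}

Let $m\ge2$, let $p$ be small, and set
$$\rho=p^{-1/(m-1)},\qquad z=\rho/\sqrt{\ln\rho},\qquad J=16 .$$
Let $N\le\rho^4$, and let $\omega$ be a Poisson process of intensity $p$ on $\R^m\times\{1,\dots,N\}\times(0,z]$. A point $(y,k,u)$ has position $y$, \emph{layer} $k$ and \emph{lead} $u$. Its cube has centre $y$ and side $u$. The point and its cube are \emph{basic} if $u\le1$.

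An \emph{assembly} is a finite rooted tree in which each vertex carries a box and a layer, and is of one of four types.
\begin{itemize}
\item A leaf carrying a basic cube and its layer. Distinct leaves use distinct points.
\item A leaf carrying an arbitrary cube of side at most $2J$.
\item A vertex with two children of its own layer. Their boxes intersect, and its box is the smallest one containing both.
\item A vertex of layer $k$ with one child, of layer $k-1$. If the child carries $Q$, the vertex carries $Q^{+1/2}$.
\end{itemize}
The vertices of the second and fourth types are the \emph{defects}.

\begin{lemma}\label{hol}
For every $\eps>0$ there are $B,\zeta>0$ such that the following holds for $p$ small. The probability that a given cube of side $4B\rho$ contains an assembly with at most $\zeta\rho$ defects, whose root has diameter in $[B\rho,2B\rho]$, is at most $\exp(-(m\lambda_m-\eps)\rho)$.
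\end{lemma}

\begin{proof}
We adapt the scheme of Holroyd \cite{H}. We choose constants $\eps',B,\eta,\xi,\zeta$ in this order, with $B$ large and the others small. Let $G(y)=g(\eta+y)$. For $x\in\R_+^m$, let $\pi_i(x)=\prod_{j\ne i}x_j$ and
$$U(x)=\inf_\gamma\int\sum_iG(\pi_i(\gamma))\,d\gamma_i,$$
the infimum being over the Lipschitz paths from $0$ to $x$ with non--decreasing coordinates.

\head{The function $U$.} First,
\begin{equation}\label{sub}
U(x)\le U(x')+U(x'')\qquad\text{if }x'\vee x''\le x\le x'+x''.
\end{equation}
Indeed, if $\gamma$ joins $0$ to $x''$, then $(x'+\gamma)\wedge x$ joins $x'$ to $x$, lies above $\gamma$ and has smaller increments, so it costs less. Second,
\begin{equation}\label{diag}
U(x)\ge\int_0^{|x|_1}G\big((s/m)^{m-1}\big)\,ds .
\end{equation}
To see this, parametrise $\gamma$ by $s=|\gamma|_1$, and let $P(s)=\prod_i\gamma_i(s)$ and $P_0(s)=(s/m)^m$. Then $P\le P_0$ and $P'=\sum_i\pi_i(\gamma)\gamma_i'$. By convexity, the cost of $\gamma$ is at least
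$$\int G(P')\ge\int G(P_0')+\int G'(P_0')\,(P-P_0)'.$$
The last integral is non--negative, by an integration by parts, since $G'(P_0')$ is non--positive and non--decreasing. This proves \eqref{diag}. We fix $\eps',B,\eta$ so that $(1-\eps')U(x)\ge m\lambda_m-\eps/2$ whenever $|x|_1\ge B$.

\head{One step.} We consider boxes $Q$ with integer vertices and sides at most $3B\rho$, and we write $\rho\,x(Q)$ for the vector of their sides. Let $\cI(Q)$ be the event that $Q$ is the smallest integer box containing the root of some assembly with at most $\zeta\rho$ defects. It is increasing and depends only on the points in $Q$.

Let $Q_0\subset Q$, where $Q_0$ may be a single point. An integer unit interval of an axis is \emph{new} if it lies in the projection of $Q$ and not in that of $Q_0$. Let $\cC(Q_0,Q)$ be the following event. On each axis, one can label the unit intervals of the projection of $Q$ by layers, with total variation at most $2\zeta\rho$, and discard at most $10J\zeta\rho$ of them, so that each remaining new interval is covered by the projections of basic cubes which are centred in $Q\setminus Q_0$ and whose layer is its label.

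We claim that $\cI(Q)\subset\cC(Q_0,Q)$. Label each point of the projection of the root by the smallest layer of a vertex whose projection contains it. Each vertex with one child contributes at most $2$ to the total variation of the label. A point with label $k$ lies in the projection of a leaf of layer $k$, or in one of the two margins added by a vertex with one child. Discard the unit intervals which meet such a margin or the projection of a defective leaf, those at the two ends, and those adjacent to the projection of $Q_0$. The claim follows.

Write $x=x(Q)$, $x^0=x(Q_0)$ and $\delta=x-x^0$, and suppose that $|\delta|_1\le\xi$. Below, $\chi$ denotes a positive quantity which tends to $0$ with $\zeta$. There are at most $e^{\chi\rho}$ choices for the labels and the discarded intervals; fix one. On axis $i$, the remaining new intervals form at most $C\zeta\rho$ runs with constant label. Let $Z_i$ be the set of the basic points in $Q$ whose $i$--th coordinate lies in a run and whose layer is the label of that run. The number $\nu$ of points belonging to two of the sets $Z_i$ is Poisson, with mean at most $(3B)^{m-2}\rho|\delta|_1^2$.

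Condition on these $\nu$ points. Remove from the runs everything within distance $1$ of their endpoints, or of the coordinates of these points. What is left on axis $i$ has length at least $\delta_i\rho-C\zeta\rho-2\nu$, consists of intervals at mutual distance at least $2$, and must be covered by the other points of $Z_i$. These points are independent for different $i$, and their projections are dominated by the process of lemma~\ref{cover} with $y=\eta+\pi_i(x)$. Since $G$ is bounded, averaging over $\nu$ gives
$$\P(\cC(Q_0,Q))\le\exp\Big(-\rho\Big[\sum_i\big(G(\pi_i(x))-C\xi\big)\delta_i-\chi\Big]\Big),$$
where $C$ depends only on $m,B,\eta$. For $\xi$ small, $G(\pi_i(x))-C\xi\ge(1-\eps')G(\pi_i(x^0))$. Moreover $U(x)-U(x^0)\le\sum_iG(\pi_i(x^0))\delta_i$. Thus
\begin{equation}\label{step}
\P(\cC(Q_0,Q))\le\exp\big(-\rho\big[(1-\eps')(U(x)-U(x^0))-\chi\big]\big).
\end{equation}

\head{Induction on the size.} We prove that, if $|x(Q)|_1\le j\xi/2$, then
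$$\P(\cI(Q))\le\exp\big(-\rho\big[(1-\eps')U(x(Q))-3^j\chi\big]\big).$$
When $|x(Q)|_1\le\xi$, apply \eqref{step} with $Q_0$ a point. Otherwise, round outwards all the boxes of an assembly realising $\cI(Q)$. Descend from the root for as long as some child has $|x|_1>|x(Q)|_1-\xi/2$. We stop at a box $Q'$ which is not a leaf, and the induction hypothesis applies to its children.

If there is one child $Q_1$, then $|x(Q)|_1-|x(Q_1)|_1\le\xi$, and the independent events $\cI(Q_1)$ and $\cC(Q_1,Q)$ occur. If there are two children $Q_1,Q_2$, then $\cI(Q_1)$ and $\cI(Q_2)$ occur on disjoint sets of points of $Q'$, and the independent event $\cC(Q',Q)$ occurs. We apply the BK inequality for Poisson processes \cite{Be}, which bounds the probability that two increasing events occur disjointly by the product of their probabilities, and then \eqref{sub} and \eqref{step}. In both cases the error term is at most $(2\cdot3^{j-1}+1)\chi<3^j\chi$. The slack absorbs the polynomial number of choices for the boxes.

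Finally, $j\le6mB/\xi$. We take $\zeta$ so small that $3^j\chi\le\eps/4$, and we sum over the polynomially many rounded roots.
\end{proof}

\section{Proof of proposition \ref{ini}}

We extend the perimeter argument of \cite[section 3]{BGMRS}. We may assume that $n\eps<\Gamma_n-\Gamma_{n-1}$. We build a family of disjoint boxes as follows. At each $0$--mark, and at each $1$--mark whose site lies in a current box, we add the cube of radius $1$ centred at the site and we take the closure. The occupied sites always lie in the interior of the boxes. Indeed, a site on the boundary of a box has at most one occupied neighbour, and a site outside the boxes has none.

Let $w=\beta$ if $n\ge3$, and $w=e^{\eps\beta}$ if $n=2$. The first box to reach diameter $w$ has diameter at most $2w$, and it is produced by the marks that it contains. So it suffices to run the construction with the marks of a fixed cube of side $2w+2$, and to show the following. For any given $K$, if $\alpha$ is small, the sum $S$ of all the sides of all the boxes reaches $w$ by time $\alpha T_n$ with probability at most $e^{-K\beta}$.

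The expected number of $0$--marks in this cube is exponentially small. So there is a constant $M$ such that there are at most $M$ of them, except with probability $e^{-2K\beta}$. Mergers do not increase $S$, and a $1$--mark increases it by at most $n$, and only if it falls on a boundary. Given the $0$--marks, $S$ is therefore dominated by a birth process which starts from $2nM$ and jumps by $n$ at rate $Ca_{n-1}S^{n-1}$.

If $n\ge3$, reaching $w$ requires $\beta/(2n)$ jumps of a Poisson process with mean at most $Ca_{n-1}\beta^{n-1}\alpha T_n=C\alpha\beta$. This has probability at most $(C\alpha)^{\beta/(2n)}$. If $n=2$, the birth process is linear, so its $q$--th moment at time $\alpha T_2$ is at most $C_qe^{C_q\alpha\beta}$. We apply Markov's inequality with $q\eps>2K$. In both cases a small $\alpha$ gives the result. \qed

\section{Proof of theorem \ref{speed}}

We first study an idealised multilayer model, in which droplets grow at constant speed and merge instantly. We then compare the level sets with this model.

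\subsection{The multilayer model}

We use the notation of section~\ref{defects}, and we let $\omega$ be any finite set of points. The \emph{birth time} of $(y,k,u)$ is $s=k-u$. We define families of boxes $A_k(t)$, $t\le k$, by induction on $k$, starting from $A_0(t)=\emptyset$. A point of layer $k$ is \emph{active} if it is basic or if $y\in A_{k-1}(s)$. Then $A_k(t)$ is the closure of the cubes with centre $y$ and side $t-s$, over the active points of layer $k$ with $s\le t$. One should think of a floor which covers layer $k$ at time $k$.

A \emph{window} is a cube of side $4B\rho$ centred at a point of $B\rho\Z^m$.

\begin{proposition}\label{multi}
For every $\eps>0$ and $p$ small, one can choose $B$ (independent of $p$) and declare certain windows \emph{bad}, in such a way that:
\begin{itemize}
\item[(i)] being bad is an increasing event, which depends only on the points in the window, and whose probability for the Poisson process is at most $\exp(-(m\lambda_m-\eps)\rho)$;
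\item[(ii)] if no window is bad, all the boxes of all the $A_k(t)$ have diameter less than $B\rho$, and $A_k(t)=\emptyset$ for $t<k-z/2$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $B,\zeta$ from lemma~\ref{hol}, applied with $\eps/2$. We measure the distance between points in the coordinates $(y,k,s)$. A point is \emph{crowded} if at least $J$ points, itself included, lie within distance $4J^2$ of it. It is \emph{paired} if its lead is at most $2J$ and another point with lead at most $2J$ lies within distance $4J^2$. A window is bad if, taking into account only its own points, one of the following occurs:
\begin{itemize}
\item[(a)] it contains more than $z/(8J)$ crowded points;
\item[(b)] some $z$ consecutive layers contain more than $\zeta\rho/2$ paired points;
\item[(c)] it contains an assembly as in lemma~\ref{hol}.
\end{itemize}

\head{Proof of (i).} There are $2^{m+2}$ tilings by cells of side $16J^2$ such that every ball of radius $4J^2$ lies in a cell of one of them. If $X_1,\dots,X_M$ are the numbers of points in $M$ cells of one tiling, and $pe^\mu\le1$, then
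$$\E\exp\Big(\mu\sum_iX_i1_{X_i\ge j}\Big)\le\exp\big(CM(pe^\mu)^j\big).$$
For (a), take $j=J$, $M\le C\rho^{m+5}$ and $e^\mu=p^{-1/2}$. The right--hand side is bounded, so (a) has probability at most $C\exp(-z\ln\rho/C)$. For (b), take $j=2$, $M\le C\rho^mz$ and $e^\mu=(\ln\rho)^{1/4}$. The right--hand side is at most $e^{C\rho}$, so (b) has probability at most $N\exp(C\rho-\rho\ln\ln\rho/C)$. Both bounds are negligible compared with that of lemma~\ref{hol}.

\head{Chains.} Let $x=(y,k,u)$ be active and not basic, with birth time $s$. Its \emph{support} is the box of $A_{k-1}(s)$ containing $y$. Its \emph{parent} is the earliest generator of the support, and its \emph{wait} is the difference of their birth times. The generators of the support have side at most the wait. Taking parents until we meet a basic point, we get a chain $x=x_0,\dots,x_q$. If $u_q\le1$ is the lead of $x_q$, then
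$$1<u=u_q+q-(\text{total wait}).$$
So the total wait is less than $q$, and $u\le q+1$. Let $\nu$ be the number of supports along the chain which have a crowded generator.

Consider $J$ consecutive steps with total wait at most $2J$. If one of their supports has at least $J$ generators, some intermediate box has between $J$ and $2J$ generators. Its diameter is at most $4J^2$, so these generators are crowded. Otherwise, the $J+1$ points involved are within distance $2J^2$ of each other, and they are crowded. In both cases these steps contribute to $\nu$. Cutting the chain into groups of $J$ steps, we get $\nu>q/(2J)-1$.

We call $x$ \emph{heavy} if $\nu\ge1$; then $q<4J\nu$ and $u\le4J\nu$. If $\nu=0$, then $q<2J$, the support of $x$ has fewer than $J$ generators, and $x$ is paired with its parent.

\head{A larger process.} We define $\widetilde A_k$ by induction, with $\widetilde A_0=\emptyset$. A box of $\widetilde A_{k-1}$ \emph{survives} if it contains the support of a heavy point of layer $k$. Let $\widetilde A_k$ be the closure of the cubes of the active points of layer $k$ which are not heavy, together with the boxes $Q^{+1/2}$ for the surviving $Q$.

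Then $A_k(k)\subset\widetilde A_k$. Indeed, let $(y,k,u)$ be heavy. From its birth to time $k-1$, its support is dilated by $(u-1)/2$. So the cube with centre $y$ and side $u-1$ lies in a box $Q$ of $\widetilde A_{k-1}$, which survives, and the cube of the point lies in $Q^{+1/2}$.

The genealogy of any box formed in this construction is an assembly. Its defects are surviving boxes and cubes of paired points. We now count the surviving boxes. The \emph{successor} of a surviving box is the box of the next layer which contains it. A box of $\widetilde A_k$ is \emph{marked} if it contains a crowded point of layer $k$.

Let $Q$ survive because of the heavy point $x$. Follow the chain of $x$ down to the last point whose support has a crowded generator. All the points met are heavy. So the boxes containing their supports survive, and each is the successor of the next one. Thus $Q$ ends a line of fewer than $4J\nu$ surviving boxes, at least $\nu$ of which are marked. Give $4J$ tokens to each marked surviving box. Let each surviving box keep one of its tokens, if it has any, and pass the others to its successor. By what we have just seen, every surviving box keeps a token. Therefore the number of surviving boxes in the genealogy of a box is at most $4J$ times the number of crowded points located in that box.

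\head{Proof of (ii).} Suppose that the construction produces a box of diameter at least $B\rho$. The first one has diameter at most $2B\rho$, and it lies in a window, at distance at least $B\rho/2$ from its boundary. As (a) fails, its genealogy contains at most $z/2$ surviving boxes, and so it spans at most $z$ layers. As (b) fails, it has at most $z/2+\zeta\rho/2\le\zeta\rho$ defects. Then (c) occurs, which is a contradiction.

So all the boxes have diameter less than $B\rho$. For a heavy point, the $\nu$ crowded generators are located in one surviving box, whence $u\le4J\nu\le z/2$. The other active points have lead at most $2J$.
\end{proof}

\subsection{Confinement of the droplets}\label{confine}

Consider an $m$--dimensional model, $m\ge1$, whose level $m$ is coalescent, in a box $\Lambda$ of exponential size. Suppose that theorem~\ref{speed} holds in dimension $m$. Let $K_0$ and $h$ be given by that theorem for a base whose side is twice the diameter of $\Lambda$ plus $2\beta^3$. For a constant $\alpha>0$, we set
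$$V=K_0/T_{m-1},\qquad\vartheta=\alpha T_m,\qquad\ell=2V\vartheta=e^{\beta L_m+o(\beta)},\qquad D=\ell/\beta,\qquad W=\beta^2\ell .$$
Let $\cN$ be a finite set of pairs (site, time), and let $\cB$ be a finite family of boxes. Let $\sigma$ be the process without nucleation in $\Lambda$, started from $\cB$, in which $y$ is added at time $s$ for each $(y,s)\in\cN$. Let $F(t)$ be the closure of the cubes with centre $y$ and radius $V(t-s)+D$, for $(y,s)\in\cN$ with $s\le t$. We write $F^-(t)$ for the family obtained by eroding its boxes by $D/2$.

\begin{lemma}\label{conf}
Up to a SES event, the following hold for all $\cN$, $\cB$ and $t\le\beta^3\vartheta$.
\begin{itemize}
\item[(i)] If $\cB=\emptyset$, then $\sigma_t\subset F^-(t)$.
\item[(ii)] Suppose that $m\ge2$ and that we are in the coalescent case. Fix $\delta>0$ and let $R=\ell e^{\beta(L_{m-1}+\delta)}$. If the boxes of $F(t)$ have diameter at most $W$, then $\sigma_t\subset F^-(t)\cup\langle\cB^{+R}\rangle$.
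\end{itemize}
\end{lemma}

\begin{proof}
We discard the pairs of $\cN$ with $s>t$.

(i) Let $t_j=jh/V$. Up to a SES event, for every lattice box $Q\subset\Lambda$ and every relevant $j$, the process without nucleation started from $Q$ at time $t_j$ stays in $Q^{+h}$ until $t_{j+1}$. Indeed, until it first reaches a face of $Q^{+h}$, it is dominated near each face by a floor process of height $h$.

Let $F_j$ be the closure of the cubes of radius $V(t_j-s)+h+2$, for $s\le t_j$. We show by induction that the sites of $\sigma_{t_j}$ lie in the boxes $Q^{-2}$, $Q\in F_j$. If this holds for $j$, these sites and those added during $(t_j,t_{j+1}]$ lie in the boxes $Q^{-h-2}$, $Q\in F_{j+1}$. The process started from $Q^{-h-2}$ stays in $Q^{-2}$. No site has neighbours in two of the boxes $Q^{-2}$, so these processes do not interact, and the claim holds for $j+1$. Since $2h+2\le D/2$, this proves (i).

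\smallskip
(ii) Let $t'=e^{\beta(\kappa_{m-2}-\delta/2)}$. We start with a bound on the speed of a concave edge. Let $H$ be the union of two coordinate half--spaces, both at distance at least $\beta^2$ from a site $x$. We claim that, up to a SES event, the process without nucleation started from $H$ does not occupy $x$ within time $t'$.

Choose two coordinate directions which include the normals of the half--spaces. Partition $\Z^m$ into \emph{rods}, which are products of a $2\times2$ square in these directions with $\Z^{m-2}$. In each rod, run the process with all the outside sites occupied. Its projection on $\Z^{m-2}$ is dominated by the $(m-2)$--dimensional model with rates $4c(k+2)$. By (B), up to a SES event, the clusters of all these models have diameter at most $e^{\beta L_{m-2}}$ at time $t'$; this is trivial for $m=2$. Each cluster contains a $2$--mark.

If $x$ is occupied, a path of occupied sites joins it to $H$. This path yields a sequence of at least $\beta$ distinct clusters, each adjacent to the previous one. We get $\beta$ distinct $2$--marks, each in the same rod as the previous one or in an adjacent rod, and within distance $3e^{\beta L_{m-2}}$ of it, the first one being as close to $x$. The expected number of such sequences is at most
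$$\big(Ca_{m-2}\,t'\,e^{\beta(m-2)L_{m-2}}\big)^\beta=\big(e^{-\beta\delta/2+o(\beta)}\big)^\beta .$$
This proves the claim.

By \eqref{co}, $\kappa_{m-2}=L_1+\dots+L_{m-2}<L_m$. So, by finite propagation, the evolution of a site during a time $t'$ depends only on the sites within distance $D/10$. We assume that this property and the claim hold for all sites, and for all starting times that are multiples of $t'$. We then have the following deterministic statement.
\begin{itemize}
\item[$(*)$] If every ball of radius $D/10$ meets at most two boxes of a family $Y$, the process without nucleation started from $Y$ stays in $Y^{+\beta^2}$ during a time $t'$.
\end{itemize}
Indeed, around a site outside $Y^{+\beta^2}$, the family $Y$ is contained in a set $H$ as above.

The boxes $S$ of $F^-(t)$ are at mutual distance larger than $D$. Let $\sigma^S$ be the process generated by the pairs of $\cN$ located in $S$. By (i), it stays in $S$ until time $t$. Divide time into periods of length $t'D/(10\beta^2)$, and let $\cB_i=\langle\cB^{+4iW}\rangle$. We show that, during the first $i$ periods and until time $t$, $\sigma$ is contained in $\cB_i\cup\bigcup_S\sigma^S$.

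Assume this for $i$. The boxes $Q^{-4W}$, $Q\in\cB_{i+1}$, cover $\cB_i$ and are at mutual distance at least $8W$. Let $Y$ consist of these boxes and of the boxes $S$ within distance $D$ of them. We can apply $(*)$ to the successive dilations of $Y$, and we see that the process started from $Y$ stays in $Y^{+D/10}$ during the next period. This set is contained in $\cB_{i+1}$, and it is far from the remaining boxes $S$, in which the processes $\sigma^S$ evolve undisturbed. This proves the statement for $i+1$.

The total dilation up to time $\beta^3\vartheta$ is at most $e^{o(\beta)}\vartheta/t'$. This is less than $R$, because $\kappa_m-\kappa_{m-2}=L_m+L_{m-1}$.
\end{proof}

\subsection{Control of the speed of growth}\label{control}

Suppose that $m\ge2$ is a coalescent level and that theorem~\ref{speed} holds in dimension $m$. We consider the floor process of height $N=\beta^3$ over $\Lambda\subset\Z^m$, and we use the notation of section~\ref{confine} for the model which dominates its level sets. Let $p=a_m\vartheta\ell^m$. By \eqref{defT},
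\begin{equation}\label{rho}
\lambda_m\rho=\beta\,(\kappa_{m-1}-\kappa_{m-2})\,\big(\alpha^{m+1}K_0^m\big)^{-1/(m-1)}.
\end{equation}
In the coalescent case, we take any $\alpha<1$. We then choose $K_0>1$ and $\eps,\delta>0$ such that
\begin{equation}\label{choice}
(m\lambda_m-\eps)\rho\ge m\beta(L_{m-1}+2\delta).
\end{equation}
In the other cases, we take $\eps=\lambda_m$. We choose $\alpha$ so small that the bound of proposition~\ref{multi}(i), multiplied by the volume of $\Lambda$, is at most $e^{-2\beta}$.

\head{Slices.} Fix an integer $0\le j<\beta$. We give layer $k$ the clock
$$\varphi_k(t)=jz+\frac{t+2kD/V}{\vartheta}.$$
With a $1$--mark at site $(y,k)$ and time $s$, moved to the continuum position $y'$, we associate the point with position $y'/\ell$, layer $k$ and birth time $\varphi_{k-1}(s)$. The \emph{slice} $j$ is the set of these points whose lead lies in $(0,z]$. It is the restriction to a bounded region of the Poisson process of section~\ref{defects}. Different slices use disjoint time intervals in each layer, so they are independent.

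Delete from the slice all the points lying in a bad window. By proposition~\ref{multi}(i), no window is bad for the remaining points. Let $A_k$ be the multilayer model built on them, with all lengths multiplied by $\ell$. The clocks are chosen so that, at time $\varphi_k(t)$, the cube of an active mark has radius $V(t-s)+2D$.

In the coalescent case, let $\cB_0$ be the family of the bad windows, scaled by $\ell$ and dilated by $1$, and let $\cB_k=\langle\cB_0^{+kR}\rangle$. In the other cases, let all the $\cB_k$ be equal to $\Lambda$ if there is a bad window, and empty otherwise. These sets depend only on the slice.

\begin{lemma}\label{slice}
For every site $y\in\Lambda$, $\P(y\in\cB_N)\le e^{-\beta/C}$. Up to a SES event, for $1\le k\le N$ and $\varphi_k(t)\le k$, every site of $E_k(t)$ lies in $\cB_k$ or is the centre of a unit cube contained in $A_k(\varphi_k(t))$.
\end{lemma}

\begin{proof}
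The first statement needs a proof only in the coalescent case. By \eqref{choice}, the expected number of bad windows within distance $\beta^2NR$ of a given site is at most $e^{-\delta\beta}$. Suppose that $y\in\cB_N$ and that no bad window is that close to $y$. By the Aizenman--Lebowitz argument, the dilated windows generate somewhere a box with diameter between $\beta NR$ and $2\beta NR$. Its longest projection is covered by the projections of its generators, so it contains $\beta/10$ disjoint bad windows. These are independent, and this event has probability at most $e^{C\beta}(e^{-\delta\beta})^{\beta/10}$, which is SES.

For the second statement, we assume that the conclusion of lemma~\ref{conf} holds in every layer, and we use induction on $k$. Consider a nucleation of $E_k$ at a time $s\le t$ and a site $y\notin\cB_{k-1}$. It uses a $1$--mark of layer $k$, whose lead $k-\varphi_{k-1}(s)$ is positive and which lies in no bad window. If the lead is at most $1$, this mark is a basic point.

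Otherwise $\varphi_{k-1}(s)<k-1$, so $k\ge2$. Since $y\in E_{k-1}(s)$, the position of the mark lies in $A_{k-1}(\varphi_{k-1}(s))$ by the induction hypothesis. As this set is not empty, proposition~\ref{multi}(ii) shows that the lead is at most $z/2+1$. So the mark belongs to the slice, and it is active.

Let $\cN$ be the set of these nucleations. We have shown that $F(t)\subset A_k(\varphi_k(t))$, and the boxes of the latter have diameter at most $B\rho\ell\le W$. Lemma~\ref{conf}, applied with $\cB=\cB_{k-1}$, completes the induction.
\end{proof}

Let $t^*=(N-\beta z)\vartheta-2ND/V$, so that $t^*\sim\alpha NT_m$. In every slice we have $\varphi_N(t^*)\le N-z$, hence $A_N(\varphi_N(t^*))$ is empty. Up to a SES event, a site of $E_N(t^*)$ must therefore belong to the set $\cB_N$ of each of the $\beta$ slices. By independence, this has probability at most $e^{-\beta^2/C}$. Thus $E_N(t^*)$ is empty up to a SES event. This is theorem~\ref{speed} in dimension $m+1$, with $h=N$ and any $K>1/\alpha$.

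\subsection{Conclusion of the proof of theorem \ref{speed}}

For $n=1$, take $h=\beta^2$. The time to reach the top is a sum of $h$ independent exponential variables of rate $a_0$, and any $K>1$ will do. We now pass from $m$ to $m+1$. The case of a coalescent level $m\ge2$ has just been treated.

\medskip\noindent$\bullet$ The case $m=1$. Take $h=N=\beta^3$ and $V=(1+\eps)a_0$, and apply lemma~\ref{conf}(i), with $\alpha=1$, to each level set. On a line, the closure is just the union. So if the top is reached by time $t=NT_1/(1+\eps)$, there are $1$--marks $(y_k,s_k)$ in the layers $k=1,\dots,N$ with $s_k\le s_{k+1}\le t$ and
$$|y_{k+1}-y_k|\le V(s_{k+1}-s_k)+D .$$
Delay the marks of layer $k$ by $2kD/V=o(NT_1)$. We obtain a chain of $N$ points in one of exponentially many parallelograms of area at most $(1+o(1))Vt^2/2$. Since $t\sqrt{2a_1V}=N/\sqrt{1+\eps}$, this is SES by (C).

\medskip\noindent$\bullet$ The case of a growth--limited level $m$. Fix $\eps>0$ with $m\eps<\Gamma_m-\Gamma_{m-1}$, and consider the floor process of constant height $M$. By proposition~\ref{ini}, for some $\alpha>0$, the clusters of $E_1(\alpha T_m)$ have diameter at most $e^{\eps\beta}$, except with probability $e^{-\beta}$.

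Suppose that the top has been reached by then. Some cluster meets all $M$ layers. Its first site in each layer had no occupied neighbour in that layer or above it, so it used a $1$--mark. This gives $M$ such marks above a cube of side $e^{\eps\beta}$. The expected number of $1$--marks above a given cube is exponentially small. Hence, for $M$ large, the top is reached by time $\alpha T_m$ with probability at most $2e^{-\beta}$.

Now take $h=2\beta M$. When layer $iM$ is first reached, fill all the layers up to it. By the strong Markov property, the probability that $\beta$ of the $2\beta$ resulting stages last less than $\alpha T_m$ is at most $4^\beta(2e^{-\beta})^\beta$. So the theorem holds with $K=2M/\alpha$. \qed

\section{Proof of the lower bounds of theorems \ref{sharp} and \ref{order}}

By finite propagation, it suffices to study the process in a cube $\Lambda$ of side $e^{\beta(\kappa_d+1)}$ centred at the origin.

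\medskip\noindent$\bullet$ Level $d$ is growth--limited. Take $\eps>0$ with $d\eps<\Gamma_d-\Gamma_{d-1}$. By proposition~\ref{ini}, except with probability $e^{-\beta}$, the origin can be occupied at time $\alpha T_d$ only if a nucleation has occurred within distance $e^{\eps\beta}$. The probability of this is at most $Ce^{d\eps\beta}a_dT_d$, which tends to $0$.

\medskip\noindent$\bullet$ Level $d$ is coalescent. We repeat section~\ref{control} with $m=d$, $N=1$ and $j=0$. The process itself replaces $E_1$, and its $0$--marks replace the $1$--marks. By lemma~\ref{slice}, with probability tending to one, the origin is vacant at time $\vartheta-2D/V\sim\alpha T_d$ unless it belongs to $A_1(1)$. In units of $\ell$, the boxes of $A_1(1)$ are generated by basic cubes, and they have diameter less than $B\rho$.

Let $r\ge1$ be an integer. A box which contains a given point and has diameter in $[r-1,r)$ has at least $r/2$ generators within distance $r$ of that point. This has probability at most $(Cpr^{d-1})^{r/2}$, provided that $Cpr^{d-1}\le1$. For $C'$ large, the sum of these bounds over $r\le\rho/C'$ tends to $0$. If the box containing the origin is larger, the Aizenman--Lebowitz argument gives a box with diameter between $\rho/(3C')$ and $2\rho/(3C')$ within distance $B\rho$ of the origin. By the same bound, this has probability at most $C\rho^{d+1}e^{-\rho/C}$.

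Thus $\P(\tau\le\alpha'T_d)\to0$ for every $\alpha'<\alpha$. In the coalescent case, $\alpha$ is any number less than $1$. \qed

\section{Proof of theorem \ref{fill}}

We use induction on $n\ge2$. Since a box can be covered by smaller cubes, we are free to shrink the cube $\Lambda$. For the same reason, the induction hypothesis applies to faces of exponential size whose sides are all large enough.

For $x\in\Lambda$, let $Q_r$ be the set of the sites of $\Lambda$ within distance $r$ of $x$. The shell $Q_{r+1}\setminus Q_r$ splits into faces of dimensions $n-1,\dots,0$, whose sides are at least $r$. If $Q_r$ is full, we fill these faces in order of decreasing dimension. By \eqref{crude} and the inequality $\Gamma_{n-2}\le\kappa_{n-1}$, for every $\eps>0$ and up to a SES event, this takes a time at most
\begin{equation}\label{shell}
e^{\eps\beta}\big(r^{1-n}e^{\beta\Gamma_{n-1}}+e^{\beta\kappa_{n-1}}\big),
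\end{equation}
with $r$ replaced by $1$ for the first shell.

\subsection{Growth of a droplet}

\begin{lemma}\label{drop}
Suppose that level $n$ is coalescent. There is $K_1$ such that the following holds up to a SES event, with $V=1/(K_1T_{n-1})$. If $x$ is occupied at a time $s=O(T_n)$, then for $t=O(T_n)$ the set $Q_{Vt}$ is full at time $s+t+o(T_n)$. In the coalescent case, any $K_1>1$ will do.
\end{lemma}

\begin{proof}
We start at the first integer time after $s$, so there are exponentially many cases to consider. By \eqref{co}, we can choose $L'\in(L_{n-1},L_n)$, with $L'>L_{n-1}+L_{n-2}$ in the coalescent case. The sum of \eqref{shell} over $r\le e^{\beta L'}$ is $o(T_n)$ for $\eps$ small. It remains to find the speed for $r\ge e^{\beta L'}$.

If $n\ge3$, the faces of dimension $n-1$ are filled simultaneously in time $KT_{n-1}$, by the induction hypothesis. The other faces take a time $o(T_{n-1})$, by \eqref{crude}. So any $K_1>K$ works.

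Let $n=2$. The speed of a planar droplet is known \cite[section 2.1]{BGMRS}, but we need a SES bound. Let $v=(1-\eps)a_0$ and $b=\beta^2$. Up to a SES event, during each time interval $[ib/v,(i+1)b/v]$, every segment of $b$ sites receives $2$--marks in the right order to be swept in either direction.

Regard a side of $Q_r$ as a floor. Suppose that the rows $k=1,2,\dots$ above it receive $1$--marks $(y_k,s_k)$ with
\begin{equation}\label{chain}
|y_{k+1}-y_k|\le v(s_{k+1}-s_k)-4b .
\end{equation}
Then $y_k$ is occupied in row $k$ at time $s_k$, and at any time $t\ge s_k$, the part of row $k$ above the floor is occupied within distance $v(t-s_k)-2b$ of $y_k$. This follows by induction on $k$: by \eqref{chain}, row $k-1$ is occupied within distance $v(t-s_k)+2b$ of $y_k$, so the sweeps of row $k$ are always supported.

After advancing the marks of row $k$ by the time $5kb/v$, every chain of speed $v$ satisfies \eqref{chain}. Stack $\beta$ parallelograms of duration $\beta^2T_1$ above a fixed position. Since $T_1\sqrt{2a_1v}=\sqrt{1-\eps}$, each of them contains, by (C) and up to a SES event, a chain through the next $(1-\eps)\beta^2$ rows. Place such stacks every $\beta^2vT_1$ sites along the side, which is much longer than this because $L'>L_1$. Then $(1-\eps)\beta^3$ complete rows are added to each side in time $(1+o(1))\beta^3T_1$. The four corners are filled site by site in time $e^{o(\beta)}$. So any $K_1>1$ works.
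\end{proof}

\subsection{Coalescent levels}

Let $t=KT_n$, $\ell=2Vt$, $p=a_nt\ell^n$ and $\rho=p^{-1/(n-1)}$. By \eqref{defT},
$$\lambda_n\rho=\beta(\kappa_{n-1}-\kappa_{n-2})\big(K_1^n/K^{n+1}\big)^{1/(n-1)}.$$
Let $\theta=\max(\Gamma_{n-2}-(n-2)L_n,\kappa_{n-2})$, which is less than $\kappa_{n-1}$. Fix $\delta$ with
$$0<\delta<\min(L-L_n,\kappa_{n-1}-\theta),$$
and take $K$ so large that $\lambda_n\rho/\beta<\delta$. In the coalescent case $\theta=\kappa_{n-2}$. If moreover $L\ge L_n+L_{n-1}$, we can take $\delta$ close to $L_{n-1}$ and $K_1$ close to $1$, so that any $K>1$ is allowed. We shrink $\Lambda$ to a cube of side $\ell e^{\beta\delta}$, and we show that it is full at time $t+o(T_n)$.

We measure lengths in units of $\ell$. With each $0$--mark at a time $s\le t$, we associate the cube of side $1-s/t$ centred at the mark. These are the basic cubes of a single layer of section~\ref{defects}. Partition $\Lambda$ into \emph{cells} of side $1/\beta$. By lemma~\ref{drop}, at time $t+o(T_n)$, every cell which meets one of the cubes is full.

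Suppose that a cell is adjacent to two full cells, in two different directions. Sweep it along the diagonals of these two directions. There are at most $2\ell$ rounds, each of which fills faces of dimension $n-2$ with side $\ell/\beta$. By \eqref{crude}, the cell is filled within time $\ell e^{\beta(\theta+\eps)}$, up to a SES event.

A connected set of cells which is stable under this rule is a box. Indeed, consecutive perpendicular steps of a path in the set can be exchanged, so the set contains all the monotone paths between any two of its cells. The rule therefore fills the closure of the cubes. Partition $\Lambda$ into \emph{blocks} of side $\rho^3$. Within one or two blocks there are only polynomially many cells, so the closure is filled there within time $\ell e^{\beta(\theta+2\eps)}$.

\head{A first block.} Consider a block $[0,\rho^3]^n$ away from the boundary of $\Lambda$, and let $b=\rho/\ln^2\rho$. If each of the $8b$ cubes of side $1/8$ along the diagonal of $[0,b]^n$ contains the centre of a basic cube of side at least $1/2$, the closure contains $[0,b]^n$. This has probability at least $(p/C)^{8b}=e^{-o(\rho)}$.

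The closure grows from $[0,jb]^n$ to $[0,(j+1)b]^n$ if, on each axis, the interval $[jb,(j+1)b]$ is covered by the projections of cubes whose centres have their other coordinates in $[0,jb]$. All these events are increasing. By the Harris inequality and lemma~\ref{cover}, the cubes intersected with the block generate the whole block with probability at least
$$e^{-o(\rho)}\exp\Big(-n(b+1)\sum_{j\ge1}g\big((jb/\rho)^{n-1}\big)\Big)\ge e^{-(n\lambda_n+o(1))\rho}.$$
These events are independent for blocks which do not touch, and there are $e^{n\beta\delta+o(\beta)}$ such blocks. Since $\lambda_n\rho/\beta<\delta$, one of the events occurs, up to a SES event.

\head{Invasion.} In a given block and on a given axis, the projections of the cubes centred in the block cover the side of the block, except with probability at most $C\rho^3\exp(-p\rho^{3(n-1)}/16)$. This is SES, so we may assume that it happens for all the blocks and all the axes. Then the closure extends from any full block to each adjacent block. The whole of $\Lambda$ is filled within an additional time $ne^{\beta\delta}\ell e^{\beta(\theta+2\eps)}$. This is $o(T_n)$ for $\eps$ small, because $\delta+\theta<\kappa_{n-1}$.

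\subsection{Growth--limited levels}

By \eqref{gl}, we may assume that $L+\kappa_{n-1}<\Gamma_{n-1}$. Let $\delta>0$ be small and $w=e^{\delta\beta}$. We first show that, for some $K$, the process in $\{1,\dots,w\}^n$ fills this cube by time $KT_n$ with probability at least $a_nT_ne^{-\delta\beta}$.

The corner nucleates before $T_n$ with probability at least $a_nT_n/2$. To pass from $\{1,\dots,r\}^n$ to $\{1,\dots,r+1\}^n$, we wait for a $1$--mark on each of the $n$ new faces, which arrives at rate $a_{n-1}r^{n-1}$. The other sites of the shell can then be added one at a time, each with two occupied neighbours. Over all the shells, these additions take a time at most $w^n\beta^2/a_{n-2}=o(T_n)$, up to a SES event.

If $n=2$, the waiting times have total mean $O(\beta/a_1)$, and Markov's inequality suffices. If $n\ge3$, let $r_0=\delta'\beta$, and require that the wait at step $r$ be at most $t_r$, where
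$$a_{n-1}r^{n-1}t_r=\min\big((r/r_0)^{n-1},(r/r_0)^{1/2}\big).$$
Then $\sum_rt_r\le Cr_0^{2-n}/a_{n-1}=O(T_n)$. The probability of these requirements is
$$\prod_r\big(1-e^{-a_{n-1}r^{n-1}t_r}\big)^n\ge e^{-Cr_0},$$
with $C$ depending only on $n$. A small $\delta'$ gives the claim.

The cube $\Lambda$ contains $e^{n\beta(L-\delta)}$ disjoint cubes of side $w$, and $a_nT_n=e^{-n\beta L_n+o(\beta)}$. So, for $\delta$ small, one of them is full at time $KT_n$, up to a SES event. We then add the shells $r\ge w/2$ around its centre.

If $n\ge3$, the sum of \eqref{shell} over $w/2\le r\le e^{\beta L}$ is $o(T_n)$ for $\eps$ small. If $n=2$, we wait for a $1$--mark on each side of each shell, at rate at least $a_1r$. The exponential Markov inequality, with parameter $a_1w/4$, shows that these waits total at most $C\beta/a_1$, up to a SES event. The remaining sites take a time at most $e^{2\beta L}\beta^2/a_0$, which is $o(T_2)$ since $L<\Gamma_1/2$. This proves theorem~\ref{fill}, and with it the upper bounds of theorems~\ref{sharp} and~\ref{order}. \qed

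\begin{thebibliography}{BGMRS}

\bibitem[AL]{AL} M. Aizenman and J. L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21 (1988), 3801--3813.

\bibitem[BBDM]{BBDM} J. Balogh, B. Bollob\'as, H. Duminil-Copin and R. Morris. The sharp threshold for bootstrap percolation in all dimensions. \emph{Trans. Amer. Math. Soc.} 364 (2012), 2667--2701.

\bibitem[Be]{Be} J. van den Berg. A note on disjoint-occurrence inequalities for marked Poisson point processes. \emph{J. Appl. Probab.} 33 (1996), 420--426.

\bibitem[BGMRS]{BGMRS} B. Bollob\'as, S. Griffiths, R. Morris, L. T. Rolla and P. Smith. Nucleation and growth in two dimensions. \emph{Random Structures Algorithms} 56 (2020), 63--96. arXiv:1508.06267.

\bibitem[CC]{CC} R. Cerf and E. N. M. Cirillo. Finite size scaling in three-dimensional bootstrap percolation. \emph{Ann. Probab.} 27 (1999), 1837--1850.

\bibitem[CM1]{CM1} R. Cerf and F. Manzo. A $d$-dimensional nucleation and growth model. \emph{Probab. Theory Related Fields} 155 (2013), 427--449. arXiv:1001.3990.

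\bibitem[CM2]{CM2} R. Cerf and F. Manzo. Nucleation and growth for the Ising model in $d$ dimensions at very low temperatures. \emph{Ann. Probab.} 41 (2013), 3697--3785.

\bibitem[DS1]{DS1} P. Dehghanpour and R. H. Schonmann. A nucleation-and-growth model. \emph{Probab. Theory Related Fields} 107 (1997), 123--135.

\bibitem[DS2]{DS2} P. Dehghanpour and R. H. Schonmann. Metropolis dynamics relaxation via nucleation and growth. \emph{Comm. Math. Phys.} 188 (1997), 89--119.

\bibitem[DZ]{DZ} J.-D. Deuschel and O. Zeitouni. On increasing subsequences of i.i.d. samples. \emph{Combin. Probab. Comput.} 8 (1999), 247--263.

\bibitem[H]{H} A. E. Holroyd. Sharp metastability threshold for two-dimensional bootstrap percolation. \emph{Probab. Theory Related Fields} 125 (2003), 195--224.

\bibitem[KS]{KS} H. Kesten and R. H. Schonmann. On some growth models with a small parameter. \emph{Probab. Theory Related Fields} 101 (1995), 435--468.

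\bibitem[PS]{PS} M. Pr\"ahofer and H. Spohn. Statistical self-similarity of one-dimensional growth processes. \emph{Physica A} 279 (2000), 342--352.

\bibitem[S]{S} T. Sepp\"al\"ainen. Large deviations for increasing sequences on the plane. \emph{Probab. Theory Related Fields} 112 (1998), 221--244.

\end{thebibliography}

\end{document}
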